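\documentclass[12pt]{article}

\usepackage{amsthm, amssymb}
\usepackage[fleqn]{amsmath}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Hilton--Milner theorem for intersecting separated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of the $n$-cycle is \emph{$k$-separated} if any two of its elements are at distance more than $k$. An intersecting family is \emph{non-trivial} if no element belongs to all of its sets. Talbot (2003) showed that an intersecting family of $k$-separated $r$-element sets has at most $\binom{n-kr-1}{r-1}$ members. We strengthen this for non-trivial families. For $k=1$, we determine the maximum size of such a family for all $n$ and $r$. For arbitrary $k$, we give an explicit improvement of Talbot's bound for all $n \geq (k+1)r+3$, and we show that if $r \geq 4$ and $n \geq 200kr$, then every largest non-trivial family is of Hilton--Milner type. For large $n$, we identify an extremal family explicitly. This answers a question of Chen, Parker and Zerbib for $k=1$, and for every $k$ when $n$ is large.
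\end{abstract}

We write $[n]$ for $\{1, \dots, n\}$, $[a,b]$ for $\{a, \dots, b\}$, and $[n]^{(r)}$ for the family of all $r$-element subsets of $[n]$. We regard $[n]$ as the vertex set of the cycle $C_n$, in the natural order. A subset of $[n]$ is \emph{$k$-separated} if any two of its elements are at distance more than $k$ in $C_n$, and $[n]^{(r)}_k$ consists of the $k$-separated members of $[n]^{(r)}$. A family is \emph{intersecting} if no two of its members are disjoint. It is \emph{trivial} if some element belongs to all of its members, and \emph{non-trivial} otherwise.

Erd\H{o}s, Ko and Rado \cite{ekr} proved that, for $n \geq 2r$, no intersecting subfamily of $[n]^{(r)}$ is larger than the largest trivial one. Holroyd and Johnson conjectured that the same is true of $[n]^{(r)}_k$, and Talbot confirmed this.

\begin{theorem}[Talbot \cite{talbot}]\label{thm:talbot}
Let $k, r \geq 1$ and $n \geq (k+1)r$. Every intersecting family $\A \subseteq [n]^{(r)}_k$ satisfies
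\[ |\A| \leq \binom{n-kr-1}{r-1}. \]
\end{theorem}

The bound is the size of a \emph{star} $\{A \in [n]^{(r)}_k \colon x \in A\}$. Talbot also showed that only stars attain it, unless $k=1$ and $n=2r+2$. Borg and Feghali \cite{bf} later found a short proof of Theorem~\ref{thm:talbot}.

How much smaller must $\A$ be if it is non-trivial? For subfamilies of $[n]^{(r)}$, the answer is classical.

\begin{theorem}[Hilton, Milner \cite{hm}]\label{thm:hm}
Let $r \geq 2$ and $n > 2r$. The maximum size of a non-trivial intersecting subfamily of $[n]^{(r)}$ is
\[ \binom{n-1}{r-1} - \binom{n-r-1}{r-1} + 1. \]
\end{theorem}

For separated sets, the question was recently taken up by Chen, Parker and Zerbib \cite{cpz}. They obtained the sharp bound $3n-10k-8$ for $r=3$ and $n \geq 4k+7$, and the bound
\begin{equation}\label{eq:cpz}
\binom{n-2r-2}{r-2} + \binom{n-2}{r-1} - \binom{n-r-1}{r-1} + 1
\end{equation}
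for $k=2$, $r \geq 4$ and $n \geq r^3$. They asked for the exact maximum when $k=2$ and, more generally, for an analogue of Theorem~\ref{thm:hm} for arbitrary $k$ and $r$.

Our first result settles the case $k=1$. For $d \geq 2$, let $t(d,1)=1$, and for $r \geq 2$ let
\[ t(d,r) = \begin{cases} 2^{d-2} & \text{if } d \leq r+1, \\[2pt] \displaystyle\sum_{i=0}^{r-2} 2^i \binom{r-2}{i} \binom{d-2r+3+i}{r-1-i} & \text{if } d \geq r+2, \end{cases} \]
where $\binom{a}{b}=0$ whenever $a<b$. For $A \in [n]^{(r)}_k$ and $x \in [n] \setminus A$, let
\[ \HH(x,A) = \{A\} \cup \{B \in [n]^{(r)}_k \colon x \in B, \ B \cap A \neq \emptyset\}. \]

\begin{theorem}\label{thm:one}
If $r \geq 2$, $n \geq 2r+2$, and $\A$ is a non-trivial intersecting subfamily of $[n]^{(r)}_1$, then
\[ |\A| \leq \binom{n-r-1}{r-1} - t(n-2r,r) + 1. \]
For all such $n$ and $r$, equality holds for some non-trivial family $\HH(x,A)$.
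\end{theorem}

The remaining values of $n$ are easy. For $n \leq 2r$, there is no non-trivial intersecting family. For $n=2r+1$, the disjointness graph of $[n]^{(r)}_1$ is a $(2r+1)$-cycle whose largest independent sets are the stars, so the maximum is $r-1$ if $r \geq 4$, and there is no such family if $r \leq 3$.

The same induction gives a bound for every $k$.

\begin{theorem}\label{thm:all}
If $k \geq 1$, $r \geq 2$, $d = n-(k+1)r \geq 2$, and $\A$ is a non-trivial intersecting subfamily of $[n]^{(r)}_k$, then
\[ |\A| \leq \binom{n-kr-1}{r-1} - \sum_{i=2}^{d-1} t(i,r-1). \]
\end{theorem}

The sum equals $2^{d-2}-1$ if $d \leq r+1$. For $r \geq 3$, it is at least $\binom{d-1}{r-1}$, because $t(i,r-1) \geq \binom{i-1}{r-2}$ by Lemma~\ref{lem:forest} below. In particular, Theorem~\ref{thm:all} improves \eqref{eq:cpz} and does not require $n \geq r^3$. It is not sharp in general, but we can describe the largest families once $n$ is a sufficiently large constant multiple of $kr$.

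\begin{theorem}\label{thm:linear}
Let $k \geq 1$, $r \geq 4$ and $n \geq 200kr$.
\begin{enumerate}
\item[(a)] Every largest non-trivial intersecting subfamily of $[n]^{(r)}_k$ is of the form $\HH(x,A)$.
\item[(b)] If $k \geq 2$ and $n$ is sufficiently large in terms of $k$ and $r$, then one such family is $\HH(n,\{a_1, \dots, a_r\})$, where $a_1=k+1$, $a_r=n-k-1$, and $a_{i+1}-a_i=2k+1$ for each $i \in [r-1]$ other than $\min\{k, \lfloor r/2 \rfloor\}$.
\end{enumerate}
\end{theorem}

For $k \geq 2$, we leave open the exact maximum when $n<200kr$, and the best choice of $A$ in (a) when $n$ is not large enough for (b).

The proof of Theorems~\ref{thm:one} and~\ref{thm:all} starts from the decomposition in \cite{talbot, bf}, which splits an intersecting family at an edge of $C_n$ into two intersecting families on shorter cycles. These two families may be trivial even if the original one is not. We deal with this by splitting at every edge and comparing the common elements that arise. The proof of Theorem~\ref{thm:linear}(a) shifts separated sets onto arbitrary subsets of a smaller ground set. It then uses ideas known from the study of $[n]^{(r)}$: following a family through a sequence of shifts, as in \cite{ff}, and comparing the sets that contain a given element with those that do not, as in \cite{frankldegree, kz}.

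We begin by counting the sets of a star that miss a given set. For a graph $G$, let $i_p(G)$ be the number of independent $p$-element sets of $G$, and let $I(G) = \sum_p i_p(G)z^p$. Inequalities between polynomials are meant coefficientwise. Let $P_m$ be the path with $m$ vertices, with $P_0$ and $P_{-1}$ having no vertices. Unions of graphs are disjoint, and a \emph{linear forest} is a union of paths. For integers $N$ and $j \geq 1$, let
\[ F_{N,j} = \begin{cases} \max\{N,0\}P_1 & \text{if } N \leq j, \\ (N-j)P_2 \cup (2j-N)P_1 & \text{if } j \leq N \leq 2j, \\ (j-1)P_2 \cup P_{N-2j+2} & \text{if } N \geq 2j-1. \end{cases} \]
Let $s(d,r) = \binom{d+r-1}{r-1}$, which is the size of a star of $[n]^{(r)}_k$ when $n=(k+1)r+d$. Since $i_p(P_m) = \binom{m-p+1}{p}$, for $r \geq 2$ we have
\begin{equation}\label{eq:st}
s(d,r) = i_{r-1}(P_{d+2r-3}) \quad \text{and} \quad t(d,r) = i_{r-1}(F_{d+r-3,\,r-1}).
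\end{equation}
Deleting an edge of $P_{a+b}$ gives the standard identity
\begin{equation}\label{eq:paths}
I(P_a)I(P_b) = I(P_{a+b}) + z^2 I(P_{a-2})I(P_{b-2}) \qquad (a,b \geq 1).
\end{equation}

\begin{lemma}\label{lem:forest}
If a linear forest $G$ has at least $N$ vertices and at least $\min\{N,j\}$ components, then $I(G) \geq I(F_{N,j})$. In particular, $I(F_{N,j})$ is non-decreasing in both $N$ and $j$.
\end{lemma}

\begin{proof}
This is clear if $N \leq j$. Otherwise, by joining components and deleting leaves, we may assume that $G$ has exactly $N$ vertices and $j$ components. Suppose that $G \neq F_{N,j}$. Then $G$ has two components $P_a$ and $P_b$ with $a,b \neq 2$ and $a+b \geq 4$. As $I(P_{a-2})I(P_{b-2}) \geq I(P_{a+b-4})$, \eqref{eq:paths} shows that replacing them by $P_2$ and $P_{a+b-2}$ does not increase $I(G)$. The number of components equal to $P_2$ grows, so repeating this step leads to $F_{N,j}$.
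\end{proof}

For $E \subseteq [L]$, a \emph{run} is a maximal non-empty interval contained in $[L] \setminus E$. A run is \emph{long} if it has at least $k$ elements or contains $1$ or $L$.

\begin{lemma}\label{lem:runs}
Let $p,j \geq 1$, let $E \subseteq [L]$ have at least $j$ long runs, and let $N = L-|E|-(k-1)(p-1)$. Then at least $i_p(F_{N,j})$ of the $p$-element subsets of $[L] \setminus E$ have all their differences greater than $k$.
\end{lemma}

\begin{proof}
Let $c$ be the number of these subsets. We use induction on $L$. Deleting a point of $E$ and closing up the interval preserves $N$ and does not increase $c$. We may therefore assume that $|E|=j-1$ and that there are exactly $j$ runs, all long. If $p=1$ or $j=1$, then $c = \binom{N-p+1}{p} = i_p(F_{N,j})$, and if $N<p$, there is nothing to prove. So let $p,j \geq 2$ and $N \geq p$, which gives $L \geq k+2$.

Write $c=c'+c''$, where $c'$ counts the sets that avoid $1$. Thus $c'$ counts $p$-element subsets of $[2,L]$, and $c''$ counts $(p-1)$-element subsets of $[k+2,L]$. We apply the induction hypothesis to both. Let $a$ be the size of the first run.

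If $a \leq k$, then $[k+1]$ contains exactly one point of $E$. Both intervals have at least $j-1$ long runs, and in both cases $N$ is replaced by $N-1$. Hence
\begin{equation}\label{eq:short}
c \geq i_p(F_{N-1,j-1}) + i_{p-1}(F_{N-1,j-1}) = i_p(P_1 \cup F_{N-1,j-1}).
\end{equation}

Now let $a \geq k+1$. Then $N>j$. Indeed, this follows from $N \geq p$ if $p>j$, and from $L-|E| \geq k(j-1)+2$ if $p \leq j$. If $a=k+1$, then the argument for \eqref{eq:short}, applied to $[2,L]$, gives $c' \geq i_p(P_1 \cup F_{N-2,j-1})$. Also $c'' \geq i_{p-1}(F_{N-2,j-1})$, so
\[ c \geq i_p(P_2 \cup F_{N-2,j-1}). \]
If $a \geq k+2$, then
\[ c \geq i_p(F_{N-1,j}) + i_{p-1}(F_{N-2,j}) = i_p(G), \]
where $G$ is obtained by extending a longest path of $F_{N-1,j}$ by one vertex. In each of the three cases, Lemma~\ref{lem:forest} gives $c \geq i_p(F_{N,j})$.
\end{proof}

A set $T$ of at least two vertices cuts a cycle into $|T|$ paths, which we call the \emph{gaps} of $T$. The \emph{length} of a gap is its number of edges.

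\begin{lemma}\label{lem:miss}
Let $p,j \geq 1$, $d \geq 0$, $m=(k+1)(p+1)+d$, $T \subseteq [m]$ and $y \in [m] \setminus T$. Suppose that at least $j$ gaps of $T$ in $C_m$ have length greater than $k$ and do not contain $y$. Then at least $i_p(F_{d+2p-1-|T|,\,j})$ members of $[m]^{(p+1)}_k$ contain $y$ and are disjoint from $T$.
\end{lemma}

\begin{proof}
The vertices at distance more than $k$ from $y$ form a path $J$ with $L=(k+1)(p-1)+d+1$ vertices. Let $E = T \cap J$. The interior of each of the $j$ gaps meets $J$, and it either lies in $J$ or contains an end of $J$, so it gives a long run. Since $L-|E|-(k-1)(p-1) \geq d+2p-1-|T|$, the result follows from Lemmas~\ref{lem:forest} and~\ref{lem:runs}.
\end{proof}

We next collect the inequalities needed for the induction. Fix $k$. For $d \geq 3$ and $r \geq 2$, let $\delta(d,r) = t(d,r)-t(d-1,r)$, and let
\[ \sigma(d,r) = \begin{cases} \delta(d,r) & \text{if } k=1, \\ t(d-1,r-1) & \text{if } k \geq 2, \end{cases} \qquad \ell(d,r) = \sum_{i=3}^d \sigma(i,r). \]
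Put $\ell(2,r)=0$. We have $\delta(d,r)=2^{d-3}$ for $d \leq r+1$, and \eqref{eq:st} gives
\begin{equation}\label{eq:delta}
\delta(d,r) = i_{r-2}\big((r-2)P_2 \cup P_{d-r-1}\big) \qquad (d \geq r+1).
\end{equation}
For $d \geq r+2$ and $r \geq 3$, this says that $\delta(d,r) = i_{r-2}(F_{d+r-5,\,r-1})$, whereas $t(d-1,r-1) = i_{r-2}(F_{d+r-5,\,r-2})$. Hence $\delta(d,r) \geq t(d-1,r-1)$ always, with equality if $r \leq 3$ or $d \leq r+1$. It follows that
\begin{equation}\label{eq:ell}
\sum_{i=2}^{d-1} t(i,r-1) \leq \ell(d,r) \leq t(d,r)-1,
\end{equation}
with equality on the right if $k=1$. We refer to the case where $k=1$, $r \geq 4$ and $d \geq r+2$ as the \emph{special case}. In all other cases, $\sigma(d,r)=t(d-1,r-1)$.

\begin{lemma}\label{lem:numbers}
Let $d,r \geq 3$. Let $h=3$ in the special case, and let $h=2$ otherwise. Then
\begin{enumerate}
\item[(i)] $\sigma(d,r) \leq \ell(d,r-1)$;
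\item[(ii)] $\ell(d-1,r) \leq s(d-1-h,r)$ and $\sigma(d,r) \leq s(d-h,r-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\delta(d,r) \leq t(d,r-1)-1$. For $d \leq r$, this reads $2^{d-3} \leq 2^{d-2}-1$. For $d \geq r+1$, the graph in \eqref{eq:delta} is obtained from $F_{d+r-4,\,r-2} = (r-3)P_2 \cup P_{d-r+2}$ by deleting a vertex that lies in an independent $(r-2)$-element set. This proves (i) for $k=1$. Together with $\delta(i,2)=t(i,1)$, it also gives
\[ t(d-1,r-1) = 1+\sum_{i=3}^{d-1} \delta(i,r-1) \leq \sum_{i=2}^{d-1} t(i,r-2), \]
which is (i) for $k \geq 2$.

(ii) For $N \geq j$, the forest $F_{N,j}$ is an induced subgraph of $P_{N+j-1}$. By \eqref{eq:st}, we get $t(d-1,r) \leq s(d-3,r)$ and $t(d-1,r-1) \leq s(d-3,r-1)$. With \eqref{eq:ell}, this proves (ii) outside the special case. For $m \geq 1$, \eqref{eq:paths} gives
\begin{align*}
I(2P_2 \cup P_m) &= I(P_2)I(P_{m+2}) + z^2I(P_2)I(P_{m-2}) \\
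&\leq I(P_2)I(P_{m+2}) + z(1+z)I(P_{m+1}) = I(P_{m+5}).
\end{align*}
Thus $I((r-2)P_2 \cup P_m) \leq I(P_{m+3r-7})$ for $r \geq 4$. In the special case, taking $m=d-r$ and $m=d-r-1$ gives $t(d-1,r) \leq s(d-4,r)$ and $\delta(d,r) \leq s(d-3,r-1)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:all}]
Let $d=n-(k+1)r$. We first show that the bound in Theorem~\ref{thm:one} is attained. For $k=1$, choose $A \in [n]^{(r)}_1$ with least element $2$ and greatest element $n-2$ such that deleting $A$ from the path on $[2,n-2]$ leaves $F_{d+r-3,\,r-1}$. By \eqref{eq:st}, $|\HH(n,A)| = s(d,r)-t(d,r)+1$. Let $a \in A \setminus \{2\}$. Delete $a$ from $C_n$, close up the cycle, and take $r$ alternate vertices beginning with $n$ and $2$. This gives a member of $\HH(n,A)$ that avoids $a$. Going in the opposite direction deals with $a=2$. Hence $\HH(n,A)$ is non-trivial.

By \eqref{eq:ell}, it remains to show that
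\[ |\A| \leq s(d,r)-\ell(d,r) \]
for every $k$ and every non-trivial intersecting $\A \subseteq [n]^{(r)}_k$. We use induction on $n$. If $d=2$, this is Theorem~\ref{thm:talbot}. If $r=2$, then $\A$ is a triangle and the bound is $3$. So let $d,r \geq 3$, and suppose that $|\A| > s(d,r)-\ell(d,r)$.

We associate two families with each edge $e$ of $C_n$. To describe them, rotate the labels so that $e=\{n-1,n\}$, and put $n'=n-k-1$. Let $\pi \colon [n] \to [n-1]$ send $n$ to $n-1$ and fix all other points. Let $\psi \colon [n] \to [n']$ fix $[n']$ pointwise, send $n'+i$ to $i$ for $i \in [k]$, and send $n$ to $n'$. The \emph{lifts} of a set $Z \in [n']^{(r-1)}_k$ are the following members of $[n]^{(r)}_k$:
\[ \begin{array}{ll}
Z \cup \{n'+i\} & \text{if } Z \cap [k] = \{i\}, \\
Z \cup \{n\} & \text{if } n' \in Z, \\
Z \cup \{n-1\} \text{ and } Z \cup \{n\} & \text{if } Z \subseteq [k+1,n'-1].
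\end{array} \]
Exactly one of these cases applies to each $Z$. We will use the following immediate consequence of the definitions.
\begin{quote}
$(*)$ If $T \subseteq [n]$, $e \not\subseteq T$ and $Z \cap \psi(T) = \emptyset$, then some lift of $Z$ is disjoint from $T$.
\end{quote}
Let $g_e(A)$ be the length of the gap of $A$ that contains $e$, and let
\begin{align*}
\C_e &= \{Z \in [n']^{(r-1)}_k \colon \text{every lift of $Z$ is in } \A\}, \\
\D_e &= \{\pi(A) \colon A \in \A, \ g_e(A) \geq k+2\} \subseteq [n-1]^{(r)}_k.
\end{align*}
The sets $A \in [n]^{(r)}_k$ with $g_e(A)=k+1$ are precisely the lifts of the first two kinds. Two of the other sets have the same image under $\pi$ if and only if they form a pair of lifts of the third kind. Therefore $|\A| = |\C_e|+|\D_e|$. Clearly $\D_e$ is intersecting. Disjoint members of $[n']^{(r-1)}_k$ have disjoint lifts for a suitable choice of the added points, so $\C_e$ is intersecting too.

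Call $e$ a \emph{$\D$-edge} if $|\D_e| > s(d-1,r)-\ell(d-1,r)$, and a \emph{$\C$-edge} otherwise. Since $s(d,r)=s(d-1,r)+s(d,r-1)$, a $\C$-edge satisfies
\[ |\C_e| > s(d,r-1)-\sigma(d,r). \]
If $e$ is a $\D$-edge, then the induction hypothesis gives an element $y_e$ common to all members of $\D_e$, and we put $Y_e = \pi^{-1}(y_e)$. If $e$ is a $\C$-edge, then the induction hypothesis and Lemma~\ref{lem:numbers}(i) give an element $y_e$ common to all members of $\C_e$, and we put $Y_e = \psi^{-1}(y_e)$. Thus each $Y_e$ is a set of one or two vertices of $C_n$. If it has two, then they are the ends of a path containing $e$, of length $1$ for a $\D$-edge and of length $k+1$ for a $\C$-edge.

\medskip\noindent\textbf{Claim 1.} \emph{Let $A \in \A$ be disjoint from $Y_e$. If $e$ is a $\D$-edge, then $g_e(A)=k+1$. If $e$ is a $\C$-edge, then we are in the special case and $g_e(A)=3$.}

\medskip
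The first statement follows from the definition of $\D_e$. Let $e$ be a $\C$-edge, so that $y_e \notin \psi(A)$. If $g_e(A)=k+1$, then $A$ is the only lift of $\psi(A)$, so $\psi(A) \in \C_e$, which is impossible. Hence $g_e(A) \geq k+2$. Then $\psi(A)$ is an $r$-element subset of $C_{n'}$ with the same gap lengths as $A$, except that $g_e(A)$ is reduced by $k+1$. By $(*)$, every member of $\C_e$ meets $\psi(A)$.

At least $r-2$ gaps of $\psi(A)$ have length greater than $k$ and avoid $y_e$. By Lemma~\ref{lem:miss} with $p=r-2$, at least $i_{r-2}(F_{d+r-5,\,r-2}) = t(d-1,r-1)$ sets of the star of $y_e$ are missing from $\C_e$. Fewer than $\sigma(d,r)$ are missing, so we are in the special case. If $g_e(A) \geq 4$, then there are $r-1$ such gaps, and at least $i_{r-2}(F_{d+r-5,\,r-1}) = \sigma(d,r)$ sets are missing. Hence $g_e(A)=3$, proving Claim~1.

\medskip
In the special case, call two edges \emph{distant} if at least three edges lie between them in each direction. In all other cases, call any two distinct edges distant.

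\medskip\noindent\textbf{Claim 2.} \emph{If $e$ and $f$ are distant, then $Y_e \cap Y_f \neq \emptyset$.}

\medskip
Say that a set $B$ of vertices of a cycle \emph{skips} a set $X$ if $B \cap X = \emptyset$ and $B$ is $k$-separated in the cycle obtained by deleting $X$ and closing up. A gap of $B$ that contains $i$ points of $X$ then has length at least $k+1+i$.

Suppose that $Y_e \cap Y_f = \emptyset$. By symmetry, either $e$ is a $\D$-edge, and we put $\varphi=\pi$, or both edges are $\C$-edges, and we put $\varphi=\psi$. Here the labels and maps are those belonging to $e$. Note that $y_e \notin \varphi(Y_f)$.

We define a set $X$ of at most $h$ vertices of the shorter cycle, with $y_e \notin X$. If $f$ is a $\C$-edge and we are not in the special case, let $X = \varphi(Y_f)$. Otherwise, $\varphi(f)$ is an edge, and $Y_f$ contains an end of $f$ whenever $|Y_f|=2$. So $\varphi(f)$ has an end $u \neq y_e$ with $|\varphi(Y_f) \cup \{u\}| \leq 2$. Let $X$ consist of $\varphi(Y_f) \cup \{u\}$ together with, in the special case, a neighbour of $u$ other than $y_e$. With this second definition, in a set that skips $X$, the gap containing $\varphi(f)$ has length at least $k+2$, and at least $4$ in the special case.

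Let $e$ be a $\D$-edge. Suppose that some $B \in \D_e$ skips $X$, and take $A \in \A$ with $\pi(A)=B$. Then $A \cap Y_f = \emptyset$, and $g_f(A)$ is at least the length of the gap of $B$ containing $\pi(f)$. This contradicts Claim~1 for $f$. So the sets that contain $y_e$ and skip $X$ are all missing from $\D_e$. There are $s(d-1-|X|,r)$ of them, which is at least $\ell(d-1,r)$ by Lemma~\ref{lem:numbers}(ii). This is impossible for a $\D$-edge.

Now let both edges be $\C$-edges, and suppose that some $Z \in \C_e$ skips $X$. By $(*)$, $Z$ has a lift $A \in \A$ disjoint from $Y_f$. By Claim~1, we are in the special case and $g_f(A)=3$. As the edges are distant, $f \subseteq [3,n-4]$. If the gap of $A$ containing $f$ has $n-1$ or $n$ as an end, its length is therefore at least $4$. Otherwise it is a gap of $Z$, and again its length is at least $4$. This contradiction shows that no member of $\C_e$ skips $X$. So at least $s(d-h,r-1) \geq \sigma(d,r)$ sets of the star of $y_e$ are missing from $\C_e$, which is impossible. This proves Claim~2.

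\medskip
For $y \in [n]$, let $R_y$ be the path of length $2k+2$ in $C_n$ with midpoint $y$. Note that if $y \in Y_f$ and $f$ is not an edge of $R_y$, then $Y_f=\{y\}$.

Suppose that we are in the special case, so $n \geq 3r+2 \geq 14$. If $e$ and $f$ are distant and $|Y_e|=|Y_f|=2$, then $Y_e$ and $Y_f$ are disjoint. By Claim~2, we thus have $Y_e=\{y\}$ for some $e$ and $y$. Let $f_1, \dots, f_{n-4}$ be the edges outside $R_y$, in order. One of them is distant from $e$, each of them is distant from $f_1$ or $f_{n-4}$, and $f_1$ is distant from $f_{n-4}$. Repeated use of Claim~2 gives $Y_{f_i}=\{y\}$ for every $i$. Take $A \in \A$ with $y \notin A$. By Claim~1, every gap of $A$ of length at least $4$ lies in $R_y$, which has only four edges. Hence $n \leq 3(r-1)+4$, a contradiction.

In the remaining cases, the sets $Y_e$ pairwise intersect. If they all have two elements, then they share an element or form a triangle, and the corresponding paths cover at most $3(k+1)<n$ edges. But these paths cover every edge. So $Y_e=\{y\}$ for some $e$ and $y$, and then $y \in Y_f$ for every $f$.

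Take any $A \in \A$ with $y \notin A$. By Claim~1, $A$ meets $Y_f$ whenever $g_f(A) \geq k+2$. Thus every gap of $A$ of length at least $k+2$ lies in $R_y$, and so has $y$ in its interior. There is therefore exactly one such gap, and its length is $k+1+d \geq k+4$. It must contain the edges $\{y+1,y+2\}$ and $\{y-2,y-1\}$, and taking these as $f$ shows that $A$ contains both ends of $R_y$. All other gaps have length $k+1$, so $A$ is uniquely determined. Hence $\A \subseteq \HH(y,A)$. By Lemma~\ref{lem:miss} with $p=j=r-1$, and by \eqref{eq:ell},
\[ |\A| \leq s(d,r)-t(d,r)+1 \leq s(d,r)-\ell(d,r). \]
This contradiction completes the proof.
\end{proof}

We turn to Theorem~\ref{thm:linear}. Two families are \emph{cross-intersecting} if each member of one meets each member of the other. For $i<j$, the \emph{shift} $S_{i,j}$ replaces each member $B$ of a family that has $j \in B$ and $i \notin B$ by $(B \setminus \{j\}) \cup \{i\}$, unless this set is already in the family. Shifts preserve size, inclusion between families, and the intersecting and cross-intersecting properties, and repeated shifting leads to \emph{shifted} families, which no shift changes; see \cite{franklshift}. Let $\Phi_N$ be the operation of applying $S_{N-1,N}, S_{N-2,N}, \dots, S_{1,N}$ in this order. For a vector $g=(g_1, \dots, g_p)$ of non-negative integers with sum $|g|$, let $\G(N,g)$ be the family of sets $\{b_1 < \dots < b_p\} \subseteq [N]$ with $b_i-b_{i-1}>g_i$ for each $i \in [p]$, where $b_0=0$.

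\begin{lemma}\label{lem:shift}
Let $g \neq 0$, and let $g'$ be obtained by decreasing the last non-zero entry of $g$ by $1$. Then $\Phi_N$ takes every subfamily of $\G(N,g)$ to a subfamily of $\G(N-1,g')$.
\end{lemma}

\begin{proof}
It suffices to consider $\G(N,g)$ itself. Its members that avoid $N$ never move, and they lie in $\G(N-1,g')$. Let $g_j$ be the last non-zero entry. For a member $B$ containing $N$, put $v=b_{j-1}+g_j$ and $B' = (B \setminus \{N\}) \cup \{v\}$. Then $B' \in \G(N-1,g') \setminus \G(N,g)$, and $B'$ determines $B$, since $v$ is its $j$th element. If $v<w<N$ and $w \notin B$, then $(B \setminus \{N\}) \cup \{w\}$ is a member of $\G(N,g)$ avoiding $N$. So $B$ does not move before $S_{v,N}$ is applied, and it is then replaced by $B'$.
\end{proof}

Applying $\Phi_n, \Phi_{n-1}, \dots, \Phi_2$, and then further shifts, to two families at once gives the following.
\begin{quote}
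$(**)$ If $N_1,N_2 \leq n$, and $\X \subseteq \G(N_1,g)$ and $\Y \subseteq \G(N_2,\tilde g)$ are cross-intersecting, then they can be shifted to cross-intersecting shifted families on $[N_1-|g|]$ and $[N_2-|\tilde g|]$, respectively.
\end{quote}

We also need two classical results. The first, due to Katona \cite{katonaint}, is that the members of an intersecting family $\X$ of $r$-element sets contain at least $|\X|$ distinct $(r-1)$-element sets. The second is Hilton's form of the Kruskal--Katona Theorem \cite{katona, kruskal} (see \cite{kz}): if $M \geq a+b$, and $\X \subseteq [M]^{(a)}$ and $\Y \subseteq [M]^{(b)}$ are cross-intersecting, then so are the initial segments of the lexicographic orders that have the same sizes as $\X$ and $\Y$.

\begin{lemma}\label{lem:kk}
Let $r \geq 4$ and $M \geq 2r$, and let $\X \subseteq [M]^{(r)}$ and $\Y \subseteq [M]^{(r-1)}$ be cross-intersecting.
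\begin{enumerate}
\item[(i)] $\min\{|\X|,|\Y|\} \leq \binom{M}{r-2}+2\binom{M}{r-3}$.
\item[(ii)] If $|\X| \geq 2\binom{M}{r-3}$, then $|\Y| \leq 2\binom{M}{r-2}+\binom{M}{r-3}$.
\item[(iii)] If $j \in [r]$ and $|\X| \geq \binom{M}{r-j}$, then $|\Y| \leq \binom{M}{r-1}-\binom{M-j}{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that both families are initial segments. If $|\X|$ exceeds the bound in (i), then $\X$ includes all $r$-element sets containing $\{1,2\}$ or $\{1,3,4\}$, so each member of $\Y$ contains $\{1\}$, $\{2,3\}$ or $\{2,4\}$. In (ii), $\X$ includes all those containing $\{1,2,3\}$ or $\{1,2,4\}$, so each member of $\Y$ contains $\{1\}$, $\{2\}$ or $\{3,4\}$. In (iii), $\X$ includes all those containing $[j]$, so each member of $\Y$ meets $[j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(a) Put
\[ m=n-kr-1, \quad s=\binom{m}{r-1}, \quad u=\binom{m}{r-2}, \quad \rho=\frac{u}{s}=\frac{r-1}{m-r+2}. \]
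Since $m-r+1 \geq 198kr$, we have $\rho \leq 1/198$, and for $j \in [r]$,
\begin{equation}\label{eq:binom}
\binom{m}{r-j} \leq \rho^{j-1}s \quad \text{and} \quad \binom{m+2k+1}{j} \leq e^{3/198}\binom{m}{j}.
\end{equation}

Let $J=[k+1,n-k-1]$. For $E \subseteq [n-1]$, let $\nu(E)$ be the number of members of $[n]^{(r)}_k$ that contain $n$ and are disjoint from $E$. We first show that
\begin{equation}\label{eq:nu}
\nu(E)-\nu(E \cup \{a\}) \geq 0.9\rho\,\nu(E)>0 \qquad (|E| \leq r, \ a \in J \setminus E).
\end{equation}
Let $c_p$ count the $p$-element subsets of $J \setminus E$ with all differences greater than $k$, so that $c_{r-1}=\nu(E)$. Counting extensions by one element gives
\[ (n-(2k+2)r)c_{p-1} \leq pc_p \leq nc_{p-1} \qquad (p \in [r-1]). \]
Hence $\nu(E)>0$, and the left-hand side of \eqref{eq:nu} is at least
\[ c_{r-2}-(2k+1)c_{r-3} \geq 0.98c_{r-2} \geq 0.98\,\frac{r-1}{n}\,c_{r-1} \geq 0.9\rho\, c_{r-1}. \]

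Every $A \in [n]^{(r)}_k$ with $n \notin A$ has at least two elements in $J$, so \eqref{eq:nu} with $|E|=1$ shows that $\HH(n,A)$ is non-trivial. Its size is $s-\nu(A)+1$. Let $\tau$ be the minimum of $\nu(A)$ over these sets $A$. Taking $A \subseteq J$, we see from \eqref{eq:nu} that $\tau \leq (1-0.9\rho)^4s$. Thus a largest non-trivial intersecting family $\A$ satisfies
\begin{equation}\label{eq:large}
|\A| \geq s-\tau+1>3.5u.
\end{equation}

We claim that some element lies in more than $2.4u$ members of $\A$. We have $\A \subseteq \G(n,(0,k,\dots,k))$. Apply $\Phi_n, \Phi_{n-1}, \dots$ for $k(r-1)$ steps, and then apply single shifts until the family is shifted. By Lemma~\ref{lem:shift}, each family in this sequence lies in some $\G(N,g)$ with $g_1=0$, $k \geq g_2 \geq \dots \geq g_r$ and $N-|g|=m+k+1$. Fix such a family and an element $y$. Let $\X$ consist of the members that avoid $y$, and let $\Y$ be obtained by deleting $y$ from the other members. Then $\X$ and $\Y$ are cross-intersecting, and $\Y \subseteq \G(N,(0,g_3,\dots,g_r))$. By $(**)$, Lemma~\ref{lem:kk}(i) with $M=m+2k+1$, and \eqref{eq:binom}, we have $\min\{|\X|,|\Y|\} \leq 1.1u$.

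So, by \eqref{eq:large}, the maximum degree of each family in the sequence is either at most $1.1u$ or more than $2.4u$. A single step can at most double it. In the last family, replacing any element of a member that avoids $1$ by $1$ gives another member, so by Katona's theorem the degree of $1$ is at least $|\A|/2>1.1u$. Hence the maximum degree exceeds $2.4u$ throughout, as claimed.

After a rotation, we may assume that $n$ lies in $s-W>2.4u$ members of $\A$. Let $\gamma \geq 1$ be the number of members that avoid $n$. These lie in $\G(n-1,(0,k,\dots,k))$, and deleting $n$ from the other members gives sets in $\G(n-k-1,(k,\dots,k))$. By $(**)$, there are cross-intersecting shifted families $\X \subseteq [m+k]^{(r)}$ and $\Y \subseteq [m]^{(r-1)}$ of sizes $\gamma$ and $s-W$. In a shifted family the degrees are non-increasing, so each $v>m$ lies in at most $r\gamma/m$ members of $\X$. Therefore $\gamma' = |\X \cap [m]^{(r)}|$ is at least $\gamma/2$.

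We now use Lemma~\ref{lem:kk} with $M=m$. By part (ii), $\gamma'<2\binom{m}{r-3} \leq 2\rho u$. If $\gamma' \geq \binom{m}{r-3}$, then part (iii) gives $|\A| \leq 3u+4\rho u$, contrary to \eqref{eq:large}. So the least positive $j$ with $\gamma' \geq \binom{m}{r-j}$ satisfies $4 \leq j \leq r$. Its minimality and \eqref{eq:binom} give $\gamma \leq 2\rho^{j-2}s$, while part (iii) gives $W \geq \binom{m-j}{r-1} \geq (1-2\rho)^js$. Thus
\begin{equation}\label{eq:gamma}
\gamma \leq 3\rho^2W.
\end{equation}

Suppose that $\A$ has distinct members $A$ and $A'$ avoiding $n$. We show that $W \geq (1+0.9\rho)\tau$. If $A \cap J \neq A' \cap J$, we may assume that some $a \in J$ lies in $A \setminus A'$. In the star of $n$, at least $\tau$ sets are disjoint from $A$, and by \eqref{eq:nu}, at least $0.9\rho\tau$ further sets contain $a$ and are disjoint from $A'$. None of these is in $\A$, as required. If instead $A \cap J = A' \cap J = E$, then $|E|<r$, and $E$ extends greedily to a set $A'' \in [n]^{(r)}_k$ inside $J$. By \eqref{eq:nu}, $\tau \leq \nu(A'') \leq (1-0.9\rho)\nu(E) \leq (1-0.9\rho)W$, which again suffices.

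By \eqref{eq:gamma}, it follows that $W-\tau \geq 0.8\rho W>\gamma$. Then $|\A|=s-W+\gamma<s-\tau$, contrary to \eqref{eq:large}. So just one member $A$ of $\A$ avoids $n$. Thus $\A \subseteq \HH(n,A)$, and equality holds by the choice of $\A$.

\medskip
(b) By (a), we need to minimize $\nu(A)$. Join two integers if they differ by at most $k$, and let $G_A$ be the graph induced on $J \setminus A$, so that $\nu(A)=i_{r-1}(G_A)$. We use the cluster expansion of the independence polynomial (see \cite{ss}): for every finite graph $G$, as formal power series,
\begin{equation}\label{eq:cluster}
\log I(G) = \sum_U w(U),
\end{equation}
where $U$ ranges over the non-empty vertex sets that induce connected subgraphs, $w(U)$ depends only on the subgraph induced by $U$, and the lowest term of $w(U)$ has degree $|U|$ and sign $(-1)^{|U|-1}$.

Order power series by the first coefficient in which they differ. The first $r$ coefficients of $I(G_{A'})/I(G_A)$ are integers, and by \eqref{eq:cluster} they are bounded in terms of $k$ and $r$. Also, $i_p(G_A)=(1+o(1))n^p/p!$ for $p<r$. So, for large $n$, if $\log I(G_A)$ is at most $\log I(G_{A'})$ in this order, then $\nu(A) \leq \nu(A')$. It therefore suffices to find a set $A=\{a_1<\dots<a_r\}$ that minimizes $\log I(G_A)$.

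The coefficient of $z$ is the number of vertices of $G_A$, so $A \subseteq J$. The coefficient of $z^2$ is then least when $G_A$ has the most edges, so $a_1$ and $a_r$ are the ends of $J$. For a finite connected set $U$ of integers, let $q(U)$ be the number of the sets $(-\infty,a_1], \{a_2\}, \dots, \{a_{r-1}\}, [a_r,\infty)$ that meet $U$. By \eqref{eq:cluster},
\[ \log I(G_A) = \sum_{U \cap J \neq \emptyset} (1-q(U))w(U) + \sum_{q(U) \geq 2} (q(U)-1)w(U). \]
By translation invariance, the first sum does not depend on $a_2, \dots, a_{r-1}$. The second has no terms of degree less than $3$. Its coefficient of $z^3$ is positive if $a_{i+1}-a_i \leq 2k$ for some $i$, and zero otherwise. Hence $a_{i+1}-a_i \geq 2k+1$ for each $i$. The coefficient of $z^4$ is then a negative multiple of the number of four-vertex paths that join two consecutive sets in our list. For the $i$th pair of sets, this number is largest exactly when $a_{i+1}-a_i=2k+1$, and it is zero when $a_{i+1}-a_i>3k$. One difference must exceed $3k$, so all the others equal $2k+1$. Up to reflection, $A$ is thus one of the sets $A_j$, $0 \leq j \leq (r-2)/2$, in which the large difference is $a_{j+2}-a_{j+1}$.

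Let $1 \leq j \leq (r-2)/2$, and write $A_j = E \cup \{a\}$ and $A_{j-1} = E \cup \{b\}$, where $E = A_j \cap A_{j-1}$. By \eqref{eq:cluster},
\[ \log I(G_{A_j}) - \log I(G_{A_{j-1}}) = \sum_{U \ni b} w(U) - \sum_{U \ni a} w(U), \]
where $U$ ranges over the connected subsets of $J \setminus E$. Apart from sets whose size grows with $n$, the reflection exchanging $a$ and $b$ matches the sets in the second sum with those sets in the first that have no element beyond $b+j(2k+1)$. So the lowest term of the difference comes from the smallest connected sets that contain $b$ and such an element.

The elements of $E$ beyond $b$ are $b+i(2k+1)$ for $1 \leq i \leq r-1-j$, and $r-1-j>j$. If $j<k$, then $2j+1$ steps are needed to pass $b+j(2k+1)$, and $2j+1$ steps of length $k$ do so while avoiding $E$. The lowest term thus has degree $2j+2$ and is negative. If $j=k$, then $2k+2$ steps are needed, and $2k$ steps of length $k$ followed by steps of lengths $k-1$ and $2$ suffice. The lowest term has degree $2k+3$ and is positive. If $j>k$, then all terms have degree greater than $2k+3$. Therefore the minimum is attained at $j=\min\{k,\lfloor r/2 \rfloor\}-1$, which gives the set in the statement.
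\end{proof}

\begin{thebibliography}{99}

\bibitem{bf} P.~Borg and C.~Feghali. A simple proof of Talbot's theorem for intersecting separated sets. arXiv:2008.02342, 2020.

\bibitem{cpz} W.-C. Chen, A.~Parker, and S.~Zerbib. The chromatic number of 3-stable Kneser graphs. arXiv:2607.12912, 2026.

\bibitem{ekr} P.~Erd\H{o}s, C.~Ko, and R.~Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem{frankldegree} P.~Frankl. Erd\H{o}s--Ko--Rado theorem with conditions on the maximal degree. \emph{J. Combin. Theory Ser. A}, 46:252--263, 1987.

\bibitem{franklshift} P.~Frankl. The shifting technique in extremal set theory. In \emph{Surveys in Combinatorics 1987}, pages 81--110. Cambridge University Press, 1987.

\bibitem{ff} P.~Frankl and Z.~F\"uredi. Non-trivial intersecting families. \emph{J. Combin. Theory Ser. A}, 41:150--153, 1986.

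\bibitem{hm} A.~J.~W. Hilton and E.~C. Milner. Some intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)}, 18:369--384, 1967.

\bibitem{katonaint} G.~O.~H. Katona. Intersection theorems for systems of finite sets. \emph{Acta Math. Acad. Sci. Hungar.}, 15:329--337, 1964.

\bibitem{katona} G.~O.~H. Katona. A theorem of finite sets. In \emph{Theory of Graphs (Tihany, 1966)}, pages 187--207. Academic Press, 1968.

\bibitem{kruskal} J.~B. Kruskal. The number of simplices in a complex. In \emph{Mathematical Optimization Techniques}, pages 251--278. University of California Press, 1963.

\bibitem{kz} A.~Kupavskii and D.~Zakharov. Regular bipartite graphs and intersecting families. \emph{J. Combin. Theory Ser. A}, 155:180--189, 2018.

\bibitem{ss} A.~D. Scott and A.~D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.}, 118:1151--1261, 2005.

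\bibitem{talbot} J.~Talbot. Intersecting families of separated sets. \emph{J. London Math. Soc. (2)}, 68:37--51, 2003.

\end{thebibliography}

\end{document}
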